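# A Fully Symmetry-Broken Phase of the Antiferromagnetic Three-State Potts Model with Next-Nearest-Neighbor Interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three-state Potts model with antiferromagnetic nearest-neighbor (n.n.) and ferromagnetic next-nearest-neighbor (n.n.n.) interaction. Its mean-field phase diagram has been reported to contain two ordered phases, BSS and PSS, separated by a first-order line. We prove that there is a third ordered phase, which breaks the whole twelve-element symmetry group. It occupies a large region at weak n.n.n. coupling. Near the critical line it replaces the reported first-order line by two continuous transitions. We also prove that the tricritical point is not preempted by a distant minimum. Finally, an infrared bound shows that the new phase and the discontinuous order–disorder transition occur in the lattice model itself in high dimension.

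## I. INTRODUCTION

We consider spins $\sigma_x\in\{1,2,3\}$ on $\mathbb Z^d$ with

$$H=J\sum_{\rm nn}\delta(\sigma_x,\sigma_y)-\gamma J\sum_{\rm nnn}\delta(\sigma_x,\sigma_y),\qquad J>0,\ \gamma\ge0. \tag{1}$$

Permutations of the three colors and exchange of the two sublattices form a symmetry group of order twelve.

For $\gamma=0$, the expected low-temperature state is the broken-sublattice-symmetry (BSS) phase [2]. Feldheim and Spinka established this order in high dimension [3]. Using a modified cluster-variation method, Rosengren and Lapinskas proposed a permutationally-symmetric-sublattice (PSS) phase and a narrow twelve-fold degenerate phase [4]. Simulations [5] and the full cluster-variation method [6] did not support their phase diagram.

For $\gamma>0$, the mean-field theory was studied by Banavar and Wu [7] and by Itakura [1]. We know Ref. [7] only through Ref. [1], which reports that it found no PSS phase. From a sixth-order Landau expansion, Itakura located a tricritical point at $\gamma=3/2$ and a zero of the six-fold anisotropy at $\gamma\simeq0.2032$. From numerical minimization he concluded that BSS and PSS are the only ordered phases, and that they meet along a discontinuous transition line. He noted that twelfth-order terms could produce other minima, but did not compute them.

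We show that other minima do occur. Sections II and III treat the global minimization problem rigorously, and Sec. IV transfers the results to the Hamiltonian (1).

The transfer follows the strategy of Biskup and Chayes [8]. Their theorem does not apply here, since it requires reflection positivity through bonds, which the antiferromagnetic term lacks. We obtain the infrared bound from the n.n.n. term alone. The ingredients are Gaussian domination [9] and diagonal mirrors [10]. The idea of passing from torus estimates to all invariant Gibbs states appears, for chessboard estimates, in Ref. [11].

## II. MEAN-FIELD ANALYSIS

### A. Free energy and results

Put $a=2dJ/T$ and $b=2d(d-1)\gamma J/T$. Let $p$ and $r$ be the color distributions on the two sublattices. The mean-field free energy per site is $TF/2$, where

$$F(p,r)=a\,p\cdot r-\frac b2\left(|p|^2+|r|^2\right)+\sum_{i=1}^3(p_i\ln p_i+r_i\ln r_i). \tag{2}$$

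In Secs. II and III we translate to $(\gamma,T)$ with $d=3$, so that $a=6J/T$ and $b=2\gamma a$. We write $T_c=(2+4\gamma)J$. "Minimizer" always means global minimizer.

A minimizer has positive entries. It satisfies $(p_i-p_j)(r_i-r_j)\le0$, since otherwise exchanging $r_i$ and $r_j$ lowers $F$. In particular, a minimizer with $p=r$ is uniform. Up to symmetry, a non-uniform minimizer is therefore of one of three types:

- **BSS:** $p=(p_1,p_2,p_2)$ and $r=(r_1,r_2,r_2)$.
- **PSS:** $p=(x,z,y)$ and $r=(y,z,x)$, with $x\ge z\ge y$.
- **Fully broken (FB):** no nontrivial symmetry fixes $(p,r)$, so it has twelve distinct images.

Let $\tau_*=0.70318334\ldots$ be the root of $5\tau^3-30\tau^2+30\tau-8$ in $(0.70,0.71)$, and put $\gamma_*=\tau_*-1/2$.

**Theorem 1.**

(i) For $\gamma\le3/2$, the uniform state is the only minimizer when $T\ge T_c$, and there is a continuous transition at $T_c$. For $\gamma>3/2$, the order–disorder transition is discontinuous and occurs above $T_c$.

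(ii) For $\gamma_*\le\gamma\le1/2$, every non-uniform minimizer is PSS. The same holds for $\gamma>1/2$ when $b-a\le3/2$.

(iii) Every minimizer is FB if $b\ge2$ and $a>e^{b+1}$, or if $b=2$ and $a\ge10$. In particular, for every $0<\gamma\le1/10$ the FB phase occupies a temperature interval around $T=6\gamma J$.

(iv) Near the point $(\gamma_*,T_c)$, the minimizer is unique up to symmetry and varies continuously. For $\gamma$ slightly below $\gamma_*$, cooling gives

$$\text{uniform}\xrightarrow{\ T_c\ }\text{BSS}\xrightarrow{\ T_1\ }\text{FB}\xrightarrow{\ T_2\ }\text{PSS},$$

with $T_c-T_1\asymp\gamma_*-\gamma$ and $T_1-T_2\asymp(\gamma_*-\gamma)^3$.

### B. A convexity criterion, and proof of (ii)

Introduce

$$S_i=\tfrac32(p_i+r_i),\quad M_i=\tfrac32(p_i-r_i),\quad \kappa=\frac{a-b}3,\quad K=\frac{a+b}3=\frac{T_c}{T},\quad c=\frac\kappa K=\frac{1-2\gamma}{1+2\gamma}.$$

Then $\sum S_i=3$ and $\sum M_i=0$. Up to a constant, $\frac32F=\sum_i\varphi(S_i,M_i)$, where

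$$2\varphi=\kappa S^2-KM^2+(S+M)\ln(S+M)+(S-M)\ln(S-M).$$

The stationarity conditions are

$$\kappa S_i+\tfrac12\ln(S_i^2-M_i^2)=\lambda,\qquad \operatorname{artanh}(M_i/S_i)-KM_i=\mu. \tag{3}$$

The first puts all three colors on the curve $u=S^2-\rho^2$, where $u=M^2$ and $\rho^2=e^{2\lambda-2\kappa S}$. On this curve $du/dS=2N$, with $N=S+\kappa\rho^2$.

On an arc that starts at $u=0$ and has $N>0$, define

$$h(u)=\frac{\operatorname{artanh}(M/S(u))}{M},\qquad Y(M)=M\,[h(M^2)-K].$$

The second condition in (3) reads $Y(M_i)=\mu$. Differentiation gives $Y'=g-K$, where

$$g(u)=\frac{1+\kappa S}{N}=\frac{d}{du}\left(2S+\kappa S^2\right),\qquad h(u)=\int_0^1g(t^2u)\,dt. \tag{4}$$

With $v=\kappa S$ and $E=\kappa^2\rho^2$, two more derivatives give

$$4N^5g''=Q(v,E):=3(1-2E)\,[1-E(3+2v)]-4E(1+v)(v+E). \tag{5}$$

**Lemma 1.** Suppose the three colors of a non-uniform minimizer lie on such an arc, and $Q>0$ on the arc except at one point at most. Then the minimizer is PSS.

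*Proof.* By (4) and (5), $h$ is strictly convex. If some $M_i=0$, the other two colors have opposite $M$ and equal $S$, so the minimizer is PSS.

Otherwise put $\xi=\sum u_i$ and $\alpha=\mu/(M_1M_2M_3)$. Since $\sum M_i=0$, we have $M_jM_k=u_i-\xi/2$ for distinct $i,j,k$. Hence

$$h(u_i)-K=\alpha\,(u_i-\xi/2),\qquad i=1,2,3.$$

If the $M_i$ are distinct, so are the $u_i$, and this contradicts strict convexity.

If $M_2=M_3$, then $u_1=4u_2$ and $\xi=6u_2$, so $Y'(M_2)=2u_2[h'(u_2)-\alpha]$. This is negative, because $\alpha$ is the slope of the chord from $u_2$ to $u_1$. Move colors 2 and 3 in opposite directions along the tangent to the curve. This preserves the constraints and has second variation $2Y'(M_2)<0$, a contradiction. ∎

We now check the hypothesis of the lemma. For $\kappa=0$ we have $N=S$ and $Q=3$, so it holds.

*Case $0<c\le\kappa_*$.* Here $\kappa_*=1/\tau_*-1=0.4221\ldots$, and the case corresponds to $\gamma_*\le\gamma<1/2$. The number $\kappa_*$ is the smallest positive root of $3-6v-6v^2+8v^3$.

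We have $N>0$ everywhere. If $v_0$ is the value of $v$ at $u=0$, then $v\ge v_0$ and $E=v_0^2e^{2(v_0-v)}$ on the arc.

We claim that $v_0\le c$. Otherwise $E>c^2(1+2c-2v)$, so

$$v+E-c(1+v)>(1-c-2c^2)(v-c)\ge0.$$

Then $g=\kappa(1+v)/(v+E)<K$. Thus $Y$ is injective, all $M_i$ vanish, and the minimizer is uniform.

It follows that $E\le v^2$ for $v\le\kappa_*$, and $E\le E_*(v):=\kappa_*^2e^{2(\kappa_*-v)}$ for $v\ge\kappa_*$. In this range both factors of the first product in (5) are positive, so $Q$ decreases with $E$. For $v<\kappa_*$,

$$Q(v,v^2)=(1+v)^2(3-6v-6v^2+8v^3)>0.$$

For $v\ge\kappa_*$, the function $Q(v,E_*(v))$ starts at zero and increases strictly. Indeed, the first product in (5) increases, while

$$\frac{d}{dv}\big[E_*(1+v)(v+E_*)\big]=E_*\,[1-2v^2-E_*(3+4v)]<0.$$

The last inequality holds because $2v^2+E_*(3+4v)$ exceeds 1 at $\kappa_*$ and has derivative $4v-E_*(2+8v)>0$.

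*Case $-1/2\le\kappa<0$.* This is the range $0<b-a\le3/2$. Put $t=-v$, so that $\sum t_i\le3/2$. Since $p$ and $r$ are oppositely ordered, $p_i+r_i\le4/3$, and hence $t_i\le1$.

The function $te^{-t}$ increases on $(0,1]$, so the curve has $u=0$ at a unique $t_0\le\min t_i$. For $t_0\le t\le\max t_i$ we have $t\le3/2-2t_0$ and $E\le t^2$. Moreover,

$$E=t_0^2e^{2(t-t_0)}\le t_0^2e^{3-6t_0}\le e/9<1/3.$$

Therefore $N=(t-E)/|\kappa|>0$ and

$$Q=3(1-2E)(1-3E+2Et)+4E(1-t)(t-E)>0.$$

This proves (ii). ∎

### C. Proof of (i)

The parameters with $\gamma\le3/2$ and $T\ge T_c$ fill the triangle with vertices $(a,b)=(0,0)$, $(3,0)$ and $(3/4,9/4)$. Since $F$ is affine in $(a,b)$, it suffices to prove uniqueness at the vertices. The first vertex is trivial.

At $(3,0)$, put $x_i=3p_i-1$ and let $\langle\cdot\rangle$ be the average over colors. Minimizing over $r$ gives

$$F-F_{\rm unif}\ge\langle(1+x)\ln(1+x)\rangle-\ln\langle e^{-x}\rangle\ge\big\langle(1+x)\ln(1+x)-e^{-x}+1-2x\big\rangle.$$

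The function being averaged vanishes with its derivative at $x=0$. Its second derivative, $(1+x)^{-1}-e^{-x}$, is positive for $x\ne0$. So a minimizer has $p$ uniform, and then $r$ uniform.

At $(3/4,9/4)$ we have $K=1$ and $\kappa=-1/2$. By (ii), a non-uniform minimizer has $(M_i)=(M,0,-M)$ with $M>0$, and $\mu=0$. Put $k=M\coth M-1$. Equation (3) gives $S_1=S_3=1+k$, $S_2=1-2k$, and

$$\ln(1-2k)+\tfrac32k+\ln(\sinh M/M)=0. \tag{6}$$

The expansion $k=\sum_{n\ge1}2M^2/(M^2+n^2\pi^2)$ shows that $Mk'\le2k$. Since $Mk'=M^2-k-k^2$, we obtain

$$\ln(\sinh M/M)\le M^2/6\le k/2+k^2/6.$$

The left side of (6) is then at most $-11k^2/6<0$, a contradiction.

For $K>1$ the uniform state is unstable. For $\gamma\le3/2$, the minimizers tend to it as $K\downarrow1$, by compactness. The transition is therefore continuous.

For $\gamma>3/2$, Eq. (11) below shows that the uniform state is not a minimizer at $K=1$. As $F$ is affine in $K$ at fixed $\gamma$, there is $K_t\in(0,1)$ such that the uniform state is the only minimizer for $K<K_t$ and is not a minimizer for $K>K_t$. At $K_t$ it is a nondegenerate local minimum, so the minimizer jumps. ∎

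### D. Proof of (iii)

At a minimizer, for all $\delta p$ and $\delta r$ with zero sum,

$$\sum_i\left[(p_i^{-1}-b)\,\delta p_i^2+(r_i^{-1}-b)\,\delta r_i^2+2a\,\delta p_i\,\delta r_i\right]\ge0. \tag{7}$$

Both hypotheses of (iii) imply $a\ge10$ and $a>b\ge2$. The uniform state is then unstable, and it remains to exclude BSS and PSS.

*BSS.* After exchanging the sublattices if necessary, $P=p_1-p_2$ and $R=r_2-r_1$ are positive, with $R\le1/2$. Stationarity gives

$$\ln(p_1/p_2)=bP+aR,\qquad \ln(r_2/r_1)=bR+aP.$$

If $P\le R$, then $(a+b)P\le\ln(p_1/p_2)\le P/p_2\le6P$, which is impossible. Hence $P>R$.

Varying only colors 2 and 3 in (7) gives $(1-bp_2)(1-br_2)\ge a^2p_2r_2$, with both factors nonnegative. Since $1-br_2\le1-2r_2=r_1$, it follows that

$$a^2p_1\le\frac{p_1}{p_2}\,\frac{r_1}{r_2}=e^{(b-a)(P-R)}\le1.$$

This contradicts $p_1>1/3$.

*PSS.* Put $\omega=x/z\ge1$. Taking $\delta p=(1,-1,0)$ and $\delta r=(0,1,-1)$ in (7) gives

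$$a+2b\le\frac1x+\frac1z=\Big(1+\frac1\omega\Big)\Big(1+\omega+\frac yz\Big)\le\omega+3+\frac2\omega. \tag{8}$$

Thus $\omega>10$ and $a\le\omega$. Stationarity gives $\ln\omega=b(x-z)+a(z-y)$. Bounding $az$ by the first inequality in (8), and using $z\le1/(\omega+1)$, we find

$$\ln\omega\le b\,\frac{\omega-3}{\omega+1}+1+\frac1\omega\le b+1. \tag{9}$$

Hence $a\le e^{b+1}$, which excludes PSS under the first hypothesis.

Now let $b=2$ and $a\ge10$. We have $x-z\ge(\omega-1)/(\omega+2)>3/4$. The equation $\ln(z/y)=b(z-y)+a(x-z)$ then gives $y/z<10^{-3}$, and (8) forces $\omega>11.9$. But (9) says that

$$\ln\omega+\frac8{\omega+1}-\frac1\omega\le3.$$

The left side increases for $\omega>6$ and exceeds $3.01$ at $\omega=11.9$. This excludes PSS.

Finally, the set of parameters at which all minimizers are FB is open, by compactness. ∎

## III. EFFECTIVE FREE ENERGY FORM

To prove (iv) we need the free energy to twelfth order in the staggered magnetization. In the invariants

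$$\xi=u_1+u_2+u_3,\qquad \eta=u_1u_2u_3,$$

the relevant terms form a $2\times2$ Hessian.

The $M_i$ are the roots of $M^3-\xi M/2\mp\sqrt\eta$. So $(\xi,\eta)$ determines them up to symmetry, and ranges over the cusp

$$\mathcal C=\{0\le\eta\le\xi^3/54\}.$$

The lower edge is PSS, the upper edge is BSS, and the interior is FB.

### A. Reduction to two variables

Let $\kappa>-1$ and $\tau=1/(1+\kappa)$. On the line $K=1$ we have $\tau=\gamma+1/2$.

Near the uniform state, $\varphi$ is strictly convex in $S$. Let $\psi(u,\lambda)$ be the local minimum of $\varphi-(\lambda+1)S$ over $S$. Then $\psi_\lambda=-S$ and $\psi_u=(h-K)/2$.

Minimizing $\sum\varphi$ over the $S_i$, subject to $\sum S_i=3$, gives the stationary value in $\lambda$ of

$$G=\sum_i\psi(u_i,\lambda)+3(\lambda+1).$$

The function $G$ is analytic and symmetric in the $u_i$, and $\sum_{i<j}u_iu_j=\xi^2/4$. Its stationary value is therefore an analytic function $\Phi(\xi,\eta;\kappa,K)$ near $\xi=\eta=0$.

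At the origin $\lambda=\kappa$. For this value of $\lambda$, write

$$S=1+s(u),\qquad s=\sum_{n\ge1}s_nu^n,\qquad h=\sum_{n\ge0}h_nu^n.$$

Modulo terms of degree at least three in $(\xi,\eta)$, Newton's identities give

$$\sum u_i^2=\xi^2/2,\qquad\sum u_i^3=3\eta,\qquad\sum u_i^4=4\xi\eta,\qquad\sum u_i^6=3\eta^2,$$

and the other power sums of order at least five vanish. Also $G_{\lambda\lambda}=-3\tau$, $G_{\xi\lambda}=-s_1$ and $G_{\eta\lambda}=-3s_3$. Eliminating $\lambda$, we obtain at the origin

$$\Phi_\xi=\frac{1-K}2,\qquad\Phi_\eta=\frac{h_2}2,$$

$$\Phi_{\xi\xi}=\frac{h_1}4+\frac{s_1^2}{3\tau},\qquad\Phi_{\xi\eta}=\frac{h_3}2+\frac{s_1s_3}\tau,\qquad\Phi_{\eta\eta}=\frac{h_5}2+\frac{3s_3^2}\tau. \tag{10}$$

The equation $2NS'=1$ reads $2s'D=\tau$, where

$$D=1+(2-\tau)s+(1-\tau)(s^2-u)=\sum_nD_nu^n.$$

Together with (4), it yields

$$s_1=\frac\tau2,\qquad(n+1)s_{n+1}=-\sum_{k=1}^nD_k\,(n+1-k)\,s_{n+1-k},$$

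$$h_n=\frac{n+1}{(2n+1)\tau}\left[2s_{n+1}+(1-\tau)(s^2)_{n+1}\right].$$

Here $(s^2)_n$ is the coefficient of $u^n$ in $s^2$. The first orders give $h_1=1/3-\tau/2$ and

$$\Phi_{\xi\xi}=\frac{2-\tau}{24},\qquad h_2=\frac{8-30\tau+30\tau^2-5\tau^3}{40}. \tag{11}$$

These agree, up to normalization, with the coefficients $A_4$ and $B_6$ of Ref. [1]. For $K=1$ and $\gamma>3/2$ we have $\Phi_\xi=0$ and $\Phi_{\xi\xi}<0$, as used in Sec. II C.

At $\tau=\tau_*$ the recursion gives the following values, each within $10^{-8}$.

| $n$ | $s_n$ | $(s^2)_n$ | $D_n$ |
|---|---|---|---|
| 1 | 0.35159167 | 0 | 0.15913328 |
| 2 | −0.02797497 | 0.12361670 | 0.00041309 |
| 3 | 0.00291942 | −0.01967153 | −0.00205289 |
| 4 | −0.00016221 | 0.00283549 | 0.00063126 |
| 5 | −0.00004743 | −0.00027740 | −0.00014385 |
| 6 | 0.00002365 | −0.00001576 | |

Thus $h_3=4.2029\times10^{-4}$ and $h_5=3.306\times10^{-5}$, each within $3\times10^{-8}$. Equation (10) gives

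$$0.05403<\Phi_{\xi\xi}<0.05404,\qquad0.001669<\Phi_{\xi\eta}<0.001670,\qquad\Phi_{\eta\eta}>5.28\times10^{-5}.$$

Consequently

$$\Phi_{\xi\xi}\Phi_{\eta\eta}-\Phi_{\xi\eta}^2>6\times10^{-8}. \tag{12}$$

At $(\kappa,K)=(\kappa_*,1)$, the gradient of $\Phi$ therefore vanishes at the origin and its Hessian is positive definite.

### B. Proof of (iv)

By (i) and compactness, for parameters near $(\kappa_*,1)$ all minimizers of $F$ are near the uniform state. They correspond to the minimizers of $\Phi$ on $\mathcal C\cap V$, where $V$ is a small square around the origin. On $V$ the Hessian is uniformly positive definite.

A minimizer with $\xi>0$ is a critical point of

$$\Phi-\nu_1\eta+\nu_2(\eta-\xi^3/54),$$

with small multipliers $\nu_1,\nu_2\ge0$ that vanish unless the corresponding constraint is active. This function is strictly convex on $V$. It is at most $\Phi$ on $\mathcal C$, with equality at the minimizer. Hence the minimizer is unique. If no minimizer has $\xi>0$, uniqueness is trivial. Continuity in the parameters follows from uniqueness.

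Let $(\xi^\circ,\eta^\circ)$ be the unconstrained minimum of $\Phi$ on $V$. The minimizer of $F$ is FB exactly when this point lies in the interior of $\mathcal C$. At $\kappa_*$ we have $dh_2/d\kappa=-0.05901\ldots\ne0$. By (10) and (12), the map $(\kappa,K)\mapsto(\xi^\circ,\eta^\circ)$ is thus a local analytic diffeomorphism. The FB region is therefore itself a cusp, of width $\asymp(\xi^\circ)^3$.

Along either edge of this cusp, to first order in $\xi^\circ$,

$$K-1=2\Phi_{\xi\xi}\,\xi^\circ\simeq0.1081\,\xi^\circ,\qquad\kappa-\kappa_*=-\frac{2\Phi_{\xi\eta}}{dh_2/d\kappa}\,\xi^\circ\simeq0.0566\,\xi^\circ.$$

It follows that $c-\kappa_*\simeq0.011\,\xi^\circ>0$. So the cusp points into the region $T<T_c$, $\gamma<\gamma_*$. Each line of constant $\gamma$ slightly below $\gamma_*$ crosses each edge once, transversally. This gives $T_1$ and $T_2$ with the stated orders.

Just below $T_c$ we have $\Phi_\eta<0$, so the minimizer is BSS. Outside the FB cusp, continuity prevents a non-uniform minimizer from changing type. Hence it remains BSS down to $T_1$, and is PSS below $T_2$. ∎

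## IV. GIBBS STATES OF THE LATTICE MODEL

We return to (1) on $\mathbb Z^d$, parametrized by $(a,b)$. We call a Gibbs state *ergodic* if it is invariant and ergodic under the translations that preserve the sublattices. Such states exist at all parameters [12]. Let

$$I_d=\int_{[-\pi,\pi]^d}\frac{\Delta(\theta)^2}{1-\Delta(\theta)^2}\,\frac{d\theta}{(2\pi)^d},\qquad\Delta(\theta)=\frac1d\sum_i\cos\theta_i.$$

This is the expected number of returns of simple random walk to its starting point. It is finite for $d\ge3$ and tends to zero as $d\to\infty$.

**Theorem 2.** Let $d\ge3$ and $a,b>0$. The sublattice distributions $(p,r)$ of every ergodic Gibbs state satisfy

$$F(p,r)\le\min F+2I_d+a\sqrt{2I_d/b}. \tag{13}$$

Consequently:

(a) Fix $(a,b)$ at which all minimizers are FB. For large $d$, every ergodic Gibbs state breaks all twelve symmetries. In particular, there are at least twelve such states.

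(b) Fix $b/a>3$. For large $d$, the energy density jumps at a value of $K$ that tends to $K_t$ as $d\to\infty$.

### A. Gaussian domination

Regard $\sigma_x$ as a unit coordinate vector of $\mathbb R^3$. Let $n=d(d-1)$ be the number of n.n.n. bond directions, and let $\beta_2=b/2n$.

For an antisymmetric $\mathbb R^3$-valued field $j$ on n.n.n. bonds, give each such bond the weight

$$\exp\left(-\tfrac12\beta_2|\sigma_x-\sigma_y-j_{xy}|^2\right),$$

and leave the n.n. weights unchanged. The choice $j=0$ gives (1). For periodic $j$, let $\Pi(j)$ be the pressure and $\|j\|$ the average per site of $\sum|j_{xy}|$.

**Lemma 2.** $\Pi(j)\le\Pi(0)$ for every periodic $j$.

No single torus supports all the diagonal mirrors. We therefore use one family of mirrors at a time, and work with the pressure, which does not depend on the choice of torus.

*Proof.* Fix $B$. Let $C$ be the least nonnegative constant such that $\Pi(j)-\Pi(0)\le C\|j\|$ for all periodic $j$ with $|j_{xy}|\le B$. It is finite, since the logarithms of the weights are Lipschitz in $j$.

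Given such a $j$, some direction carries at least $\|j\|/n$. By lattice symmetry we may take it to be $w=e_1-e_2$. Split $\|j\|=\|j\|_w+\|j\|_\perp$ accordingly.

Take the torus $\mathbb T$ with periods $Lw$, $L(e_1+e_2)$, $Le_3,\dots,Le_d$, where $L$ is a large multiple of the period of $j$. The level $x_1-x_2$ is defined modulo $2L$. The reflection

$$x\mapsto x-(x_1-x_2-m)\,w$$

fixes the levels $m$ and $m+L$ pointwise. Only bonds in direction $w$ change the level by two. So the only bonds joining the two open halves are $w$-bonds, and each of these joins a site to its own image.

Condition on the spins in the two fixed levels. Write the weight of each crossing bond as a Gaussian average of $\exp[i\zeta\cdot(\sigma_x-\sigma_y-j_{xy})]$. The factor involving $j_{xy}$ has modulus one. For any field $j'$ on $\mathbb T$, the Cauchy–Schwarz inequality then gives

$$Z_{\mathbb T}(j')^2\le Z_{\mathbb T}(j'^+)\,Z_{\mathbb T}(j'^-).$$

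Here $j'^\pm$ agrees with $j'$ on one closed half, is its mirror image on the other, and vanishes on the crossing bonds. Note that $\|j'^+\|_\perp+\|j'^-\|_\perp=2\|j'\|_\perp$.

Maximize $|\mathbb T|^{-1}\ln Z_{\mathbb T}(j')-C\|j'\|_\perp$ over fields bounded by $B$. Among the maximizers, choose one with least $\|j'\|_w$. Both $j'^\pm$ are again maximizers. If $j'$ were nonzero on some $w$-bond, reflecting through that bond would give a maximizer with smaller $\|\cdot\|_w$. Hence $\|j'\|_w=0$.

Uniformly over fields bounded by $B$, the quantity $|\mathbb T|^{-1}\ln Z_{\mathbb T}$ differs by $O(1/L)$ from the pressure of the periodic extension. Therefore

$$\Pi(j)-C\|j\|_\perp\le\Pi(j')-C\|j'\|+O(1/L)\le\Pi(0)+O(1/L).$$

Letting $L\to\infty$ gives $\Pi(j)-\Pi(0)\le C(1-1/n)\|j\|$. By the minimality of $C$, we conclude that $C=0$. ∎

### B. Infrared bound

Let $\mathbb E$ be expectation in an ergodic Gibbs state, and put $X_j=\sum j_{xy}\cdot(\sigma_x-\sigma_y)$, summed over n.n.n. bonds.

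Suppose $j$ is supported in a cube of side $\ell$. Apply Lemma 2 to its periodic repetition, with $j=0$ on the bonds between cubes. By the Dobrushin–Lanford–Ruelle equations,

$$\ln\mathbb E\,e^{X_j}\le\frac1{2\beta_2}\sum|j_{xy}|^2+O(\ell^{d-1}). \tag{14}$$

The error comes only from unperturbed bonds crossing the faces of the cube, so it is uniform in $j$.

Now fix a finitely supported $j$. Place order $\ell^d$ disjoint even translates of it in the cube, and multiply them by independent random signs $\pm\varepsilon$. Exponentiate (14), average over the signs, and apply Jensen's inequality. As $\ell\to\infty$ we obtain

$$\mathbb E\ln\cosh(\varepsilon X_j)\le\frac{\varepsilon^2}{2\beta_2}\sum|j_{xy}|^2.$$

Letting $\varepsilon\to0$ gives $\mathbb EX_j^2\le\beta_2^{-1}\sum|j_{xy}|^2$.

Let $W$ be the operator that averages over next-nearest neighbors. Take $j_{xy}=(f_x-f_y)\hat n$, with $f$ finitely supported and $\hat n$ a unit vector. Then

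$$\mathbb E\,\big\langle(1-W)f,\ \sigma\cdot\hat n\big\rangle^2\le b^{-1}\langle f,(1-W)f\rangle. \tag{15}$$

The Fourier multiplier of $W$ is

$$\hat W=\frac{d^2\Delta^2-\sum_i\cos^2\theta_i}{d(d-1)}\in\Big[-\frac1{d-1},\ \Delta^2\Big].$$

Let $g_x$ be the uniform distribution on the nearest neighbors of $x$. In (15) take $f=\sum_{k<N}W^kg_x$, so that $(1-W)f=g_x-W^Ng_x$, and let $N\to\infty$.

The limit of $\langle f,(1-W)f\rangle$ is at most $I_d$. The n.n.n. vectors generate all even translations. So, by the mean ergodic theorem, $\langle W^Ng_x,\sigma\rangle$ converges in $L^2$ to its mean.

Write $\tilde\sigma_y=\sigma_y-\mathbb E\sigma_y$ and $m_x=\langle g_x,\tilde\sigma\rangle$. The spins fluctuate in a plane, so summing over two orthonormal vectors $\hat n$ gives

$$\mathbb E|m_x|^2\le2I_d/b. \tag{16}$$

### C. Proof of Theorem 2

Let $C_1$ and $C_2$ be the averages of $\mathbb E\,\tilde\sigma_x\cdot\tilde\sigma_y$ over n.n. and n.n.n. bonds, respectively. By (16), $|C_1|\le\sqrt{2I_d/b}$.

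Put $t_i=(\tilde\sigma_{x+e_i}+\tilde\sigma_{x-e_i})/2$. Then $C_2$ is the average, over the two sublattices, of

$$\mathbb E\,\frac{d^2|m_x|^2-\sum_i|t_i|^2}{d(d-1)}.$$

Hence $-1/(d-1)\le C_2\le2I_d/b$.

An invariant Gibbs state minimizes the free energy density among invariant measures [12]. Its entropy density is at most that of the product measure with the same marginals. Comparison with the best product measure therefore gives

$$F(p,r)+aC_1-bC_2\le\min F,$$

and (13) follows.

For (a), inequality (13) forces $(p,r)$ to be close to a minimizer when $d$ is large. The points fixed by a nontrivial symmetry form a closed set containing no minimizer. So $(p,r)$ has twelve distinct images.

For (b), the non-uniform minimizers at $K_t$ are bounded away from the uniform state. They have the same free energy as the uniform state and smaller entropy. Their energy is therefore lower by a fixed amount.

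Fix a sufficiently small interval around $K_t$. By (13) and the bounds on $C_1$ and $C_2$, for large $d$ the energy density of every ergodic Gibbs state avoids a fixed gap throughout this interval. It lies above the gap at the left end and below it at the right end.

The pressure is convex in $K$. Wherever its derivative exists, it is given by this energy density [12]. The derivative must therefore jump inside the interval. ∎

## V. CONCLUSION

The mean-field phase diagram of (1) contains a third ordered phase. Near $(\gamma_*,T_c)$ there is no first-order BSS–PSS line: the two phases are separated by a fully broken phase with continuous boundaries. The width of that phase vanishes as the cube of the distance to this point, so it is easily missed in a numerical minimization.

The same symmetry breaking occurs for every $0<\gamma\le1/10$. It also occurs throughout the window $2\le b<\ln a-1$, whose length diverges with $a$. In high dimension it is a property of the Gibbs states of (1), as is the discontinuous order–disorder transition at strong n.n.n. coupling.

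Several questions remain open. We expect the two fully broken regions to join, but have not proved that the phase occurs for every $\gamma$ between $1/10$ and $\gamma_*$. We have not classified the ordered minimizers for $b-a>3/2$. Finally, (13) is too weak to settle the phase diagram of the simple cubic lattice, and it does not determine the order of the lattice transitions that are continuous in mean-field theory.
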